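\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\perpp}{perp}

\title[Classifying constructive exceptional bundles on $\PP^3$]{A short proof of the classification of constructive exceptional bundles on $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gould's theorem that the Chern characters of constructive exceptional bundles on $\PP^3$ are parametrized recursively by $\Z[1/3]$. The proof shows that the recursion produces the same set of bundles from every constructive starting helix. Global generation in nonnegative slope follows at once.
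\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we reprove Gould's classification \cite{Gou} of the constructive exceptional bundles on $\PP^3$, that is, the bundles reached from line bundles by mutating helices. His theorem is the three-dimensional counterpart of the parametrization of exceptional bundles on $\PP^2$ by dyadic rationals, due to Dr\'ezet and Le Potier \cite{DLP}.

By the transitivity theorems of Nogin \cite{Nog}, Polishchuk \cite{Pol}, and Nordskova and Van den Bergh \cite{NVdB}, the constructive bundles are exactly the bundles that belong to a full exceptional collection on $\PP^3$. We do not use those theorems. Our only inputs are basic helix theory \cite{GR,Bon} and the stability of exceptional bundles \cite{Zub}, on both of which \cite{Gou} also relies.

\subsection{The classification on $\PP^3$}
If a bundle $V$ lies in a given helix, we write
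\[(E_1(V),V,E_2(V),E_3(V))\]
for the four consecutive terms that have $V$ in second place. They form a full exceptional collection, and orthogonality recovers $\ch(V)$ from the other three terms. We express this as $\ch(V)=\perpp(E_1(V),E_2(V),E_3(V))$; see Section \ref{perp-section}. The \emph{order} of $x\in\Z[1/3]$ is the least $q\geq0$ with $3^qx\in\Z$.

\begin{theorem}[= Theorem \ref{classification}; {\cite[Theorem 1.1]{Gou}}]\label{main}
The constructive exceptional bundles on $\PP^3$ can be listed as $V_x$, $x\in\Z[1/3]$, so that the slope $\mu(V_x)$ is strictly increasing in $x$. In particular, $\epsilon(x)=\ch(V_x)$ is a bijection
\[\epsilon:\Z[1/3]\longrightarrow\left\{\begin{array}{c}\text{Chern characters of constructive}\\ \text{exceptional bundles on }\PP^3\end{array}\right\}.\]
Each $V_x$ lies in a distinguished constructive helix $\sigma(V_x)$, and these data are determined inductively as follows. For $n\in\Z$ we have $V_n=\OO(n)$, and $\sigma(V_n)$ is the helix of line bundles. For $p\in\Z$, $q\geq0$, $x=p/3^q$ and $y=(p+1)/3^q$,
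\begin{equation}\label{recursion}
\begin{aligned}
\epsilon\left(\frac{3p+1}{3^{q+1}}\right)&=\perpp\big(V_x,\,E_2(V_x),\,E_3(V_x)\big),\\
\epsilon\left(\frac{3p+2}{3^{q+1}}\right)&=\perpp\big(E_1(V_y),\,V_y,\,E_3(V_y)\big).
\end{aligned}
\end{equation}
Here $E_i(V_x)$ and $E_i(V_y)$ are read in $\sigma(V_x)$ and $\sigma(V_y)$ respectively, unless one of $x,y$ has order less than $q$, in which case both are read in the distinguished helix of the other. In each line, the arguments of $\perpp$ are the terms $E_1,E_2,E_3$ of the new bundle in its own distinguished helix.
\end{theorem}

The rule for a fraction of order less than $q$ is not part of the printed statement in \cite{Gou}, although the proof there also changes the helix at such fractions. Some rule is necessary: if the $E_i$ in \eqref{recursion} depended on the bundle alone, taking $p=0$ would give $\epsilon(1/3)=\epsilon(1/9)$. The rule above yields Gould's helices and his table of values of $\epsilon$; see Remark \ref{comparison}.

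Gould proves surjectivity by repeatedly modifying a shortest path in the graph of all constructive helices \cite[\S3.1]{Gou}. He proves injectivity by separating the branches of a tree, whose limiting slopes he computes with generating functions \cite[\S3.2]{Gou}. We need neither step. We run the recursion from an \emph{arbitrary} constructive helix $\sigma$ and show that the resulting set of bundles $\D(\sigma)$ is unchanged by a single mutation. Since $\D(\sigma)$ contains the terms of $\sigma$, this gives surjectivity. Injectivity holds because the bundles at $p/3^q$ and $(p+1)/3^q$ are adjacent in a helix, and so have increasing slopes.

The recursion and the operator $\perpp$ are Gould's. The relations we use are forms of the classical braid and helix relations \cite{GR,Bon}, which also underlie his commuting squares and helix triangles. Showing that a set of normal forms is stable under generators is a standard device of combinatorial group theory. What we add is the invariance of $\D(\sigma)$ and the choice of words that makes it a short calculation.

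The same adjacency gives Gould's second theorem \cite[Theorem 1.2]{Gou} in a stronger form.

\begin{theorem}[= Theorem \ref{gg}]
If $E$ and $F$ are constructive exceptional bundles on $\PP^3$ with $\mu(E)\leq\mu(F)$, then $F$ is a quotient of a direct sum of copies of $E$. In particular, $F$ is globally generated when $\mu(F)\geq0$.
\end{theorem}

Section \ref{prelim-section} states the facts we quote. Section \ref{desc-section} proves the invariance of $\D(\sigma)$. We deduce the classification in Section \ref{class-section}, with examples in Section \ref{explicit-section}, and global generation in Section \ref{gg-section}.

\section{Preliminaries}\label{prelim-section}

\subsection{Exceptional bundles and helices}
We work over $\mathbb{C}$ and identify isomorphic sheaves. A sheaf $E$ is \emph{exceptional} if $\Ext^\bullet(E,E)=\mathbb{C}$. A sequence $(A_1,\dots,A_m)$ of exceptional sheaves is an \emph{exceptional collection} if $\Ext^\bullet(A_i,A_j)=0$ for $i>j$, and it is \emph{full} if it generates $D^b(\PP^3)$. The \emph{left} and \emph{right mutations} of a pair $(E,F)$ are the pairs $(L_EF,E)$ and $(F,R_FE)$ defined by the evaluation and coevaluation sequences
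\begin{equation}\label{sequences}
\begin{gathered}
0\to L_EF\to E\otimes\Hom(E,F)\to F\to0,\\
0\to E\to F\otimes\Hom(E,F)^\vee\to R_FE\to0,
\end{gathered}
\end{equation}
when these are exact.

Consider sequences $(A_i)_{i\in\Z}$ with $A_{i+4}=A_i(4)$, up to a shift of the index. To mutate such a sequence at an adjacent pair is to mutate that pair and all of its twists by $\OO(4k)$, $k\in\Z$. The \emph{constructive helices} are the sequences obtained from $\sigma_0=(\OO(i))_{i\in\Z}$ by finitely many mutations, and their terms are the \emph{constructive exceptional bundles}. In this paper a \emph{foundation} always means four consecutive terms of a constructive helix. A foundation determines its helix. We quote two results.

\begin{enumerate}
\item[(A)] (Gorodentsev--Rudakov \cite{GR}, Bondal \cite{Bon}; see also \cite[\S1]{Pol}.) Both sequences \eqref{sequences} are exact for every adjacent pair in a constructive helix, so mutation can be iterated indefinitely. Left and right mutation are mutually inverse. Every foundation is a full exceptional collection of vector bundles.
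\item[(B)] (Zube \cite{Zub}; see also \cite[Theorem 2.2]{Pol}.) Exceptional bundles on $\PP^3$ are stable with respect to the slope $\mu=c_1/\operatorname{rk}$.
\end{enumerate}

An adjacent pair $(E,F)$ in a constructive helix has $\Hom(E,F)\neq0$ and $\Hom(F,E)=0$ by (A). A nonzero map between nonisomorphic stable bundles strictly increases slope, so (B) gives
\begin{equation}\label{slopes}
\mu(E)<\mu(F).
\end{equation}

\subsection{Three terms determine the fourth}\label{perp-section}
The following standard fact lets us check relations among mutations by inspection.

\begin{lemma}\label{three}
Two foundations that agree in three positions are equal.
\end{lemma}

\begin{proof}
Let $(A_1,\dots,A_4)$ be a foundation. Since it is a full exceptional collection, the triangulated subcategory generated by $A_i$ consists of the objects $K$ with $\Ext^\bullet(K,A_j)=0$ for $j<i$ and $\Ext^\bullet(A_j,K)=0$ for $j>i$. It therefore depends only on the other three terms. Its objects are direct sums of shifts of $A_i$, so $A_i$ is the only exceptional sheaf in it.
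\end{proof}

There is also a numerical version. A foundation $(E,F,G,H)$ gives a basis of the Grothendieck group, and for $v=e[E]+f[F]+g[G]+h[H]$ we have
\[\chi(v,E)=e,\qquad\chi(G,v)=g+h\,\chi(G,H),\qquad\chi(H,v)=h.\]
The common kernel of these three linear forms is thus $\Z[F]$. We let $\perpp(E,G,H)$ be the Chern character of its generator of positive rank. By Riemann--Roch it can be computed from the Chern characters of $E$, $G$ and $H$, and
\begin{equation}\label{perp}
\perpp(E,G,H)=\ch(F).
\end{equation}

\section{Descendants of helices on $\PP^3$}\label{desc-section}

\subsection{Moves on foundations}
Let $S=(E,F,G,H)$ be a foundation. We call $(F,G)$ its \emph{middle pair}. Put $X=R_FE$ and $Y=L_GH$, and define
\begin{align*}
Sa&=(F,X,G,H), & Sb&=(E,F,Y,G),\\
S\ell&=(H(-4),F,X,G), & Sr&=(F,Y,G,E(4)),\\
St&=(R_E(H(-4)),F,G,E(4)), & St^{-1}&=(H(-4),F,G,L_H(E(4))).
\end{align*}
Here $Sa$ and $S\ell$ are foundations of one helix, the right mutation at $(E,F)$. Likewise $Sb$ and $Sr$ are foundations of the left mutation at $(G,H)$. The mutually inverse moves $t$ and $t^{-1}$ come from the two mutations at $(H,E(4))$, and they preserve the middle pair. Products of moves are applied from left to right.

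\begin{lemma}\label{relations}
The moves satisfy
\[ab=ba,\qquad t\ell=b,\qquad ta=r,\qquad ar=rt,\qquad b\ell=\ell t^{-1}.\]
\end{lemma}

\begin{proof}
Both $Sab$ and $Sba$ equal $(F,X,Y,G)$. The other relations follow from Lemma \ref{three} by comparing the two foundations in each line below, where $*$ marks an entry we need not compute:
\begin{align*}
St\ell&=(E,F,*,G), & Sb&=(E,F,Y,G);\\
Sta&=(F,*,G,E(4)), & Sr&=(F,Y,G,E(4));\\
Srt&=(*,Y,G,F(4)), & Sar&=(X,Y,G,F(4));\\
S\ell t^{-1}&=(G(-4),F,X,*), & Sb\ell&=(G(-4),F,X,Y).\qedhere
\end{align*}
\end{proof}

For $k\geq0$ set $\ell_k=a^k\ell$ and $r_k=b^kr$. Lemma \ref{relations} gives
\begin{equation}\label{letters}
a\ell_k=\ell_{k+1},\qquad ar_k=r_kt,\qquad br_k=r_{k+1},\qquad b\ell_k=\ell_kt^{-1}.
\end{equation}

\begin{definition}
A \emph{word} is a finite, possibly empty, string of the letters $\ell_k$ and $r_k$, $k\geq0$. The set $\D(S)$ of \emph{descendants} of a foundation $S$ consists of the bundles in the middle pairs of $Sw$, for all words $w$. For a constructive helix $\sigma$, we let $\D(\sigma)$ be the union of $\D(S)$ over all foundations $S$ of $\sigma$.
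\end{definition}

Note that $\D(Su)\subseteq\D(S)$ for every word $u$.

\subsection{Invariance under mutation}
The next lemma is the main step of the proof.

\begin{lemma}\label{twist}
For every foundation $S$ we have $\D(St)=\D(S)$.
\end{lemma}

\begin{proof}
It suffices to show, for all foundations $S$, all words $w$ and both signs, that the middle pair of $St^{\pm1}w$ lies in $\D(S)$. We induct on the number of letters in $w$. The empty word is clear. In the notation above, $St\ell_0=Sb$ and $St^{-1}r_0=Sa$ have middle pairs $(F,Y)$ and $(X,G)$. These lie in $\D(S)$, since $S\ell_0$ and $Sr_0$ have middle pairs $(F,X)$ and $(Y,G)$.

In every other case, $t^{\pm1}w$ begins with the left side of one of the identities
\begin{align*}
t\,\ell_{k+1}&=r_0\ell_k, & t^{-1}r_{k+1}&=\ell_0r_k,\\
t\,r_k&=r_0r_k\,t^{-1}, & t^{-1}\ell_k&=\ell_0\ell_k\,t,\\
t\,\ell_0r_k&=r_{k+1}, & t^{-1}r_0\ell_k&=\ell_{k+1},\\
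t\,\ell_0\ell_k&=\ell_k\,t^{-1}, & t^{-1}r_0r_k&=r_k\,t.
\end{align*}
Each column is just \eqref{letters}, rearranged after substituting $a=t^{-1}r_0$ and $b=t\ell_0$. Hence $t^{\pm1}w=ut^jw'$, where $j\in\{-1,0,1\}$, $u$ is a word, and $w'$ is a word with fewer letters than $w$. The middle pair of $(Su)t^jw'$ lies in $\D(Su)$, by definition if $j=0$ and by induction otherwise. As $\D(Su)\subseteq\D(S)$, we are done.
\end{proof}

\begin{lemma}\label{split}
For every foundation $S$ we have $\D(S)=\D(S\ell)\cup\D(Sa)=\D(Sb)\cup\D(Sr)$.
\end{lemma}

\begin{proof}
The bundles of the middle pair of $S$ reappear in those of $S\ell_0$ and $Sr_0$. Sorting words by their first letter therefore gives
\[\D(S)=\bigcup_{k\geq0}\D(S\ell_k)\ \cup\ \bigcup_{k\geq0}\D(Sr_k).\]
Apply this to $Sa$. By \eqref{letters} and Lemma \ref{twist}, we have $\D(Sa\ell_k)=\D(S\ell_{k+1})$ and $\D(Sar_k)=\D(Sr_kt)=\D(Sr_k)$. So $\D(Sa)$ is the same union with the term $\D(S\ell_0)$ omitted, which proves the first decomposition. The second is the first applied to $St$, because $t\ell=b$, $ta=r$ and $\D(St)=\D(S)$.
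\end{proof}

\begin{proposition}\label{invariance}
The set $\D(\sigma)$ is the same for all constructive helices $\sigma$. Consequently, every constructive exceptional bundle belongs to $\D(\sigma_0)$.
\end{proposition}

\begin{proof}
Since left mutation is inverse to right mutation, it is enough to compare a helix $\sigma$ having foundation $S=(E,F,G,H)$ with its right mutation $\sigma'$ at $(E,F)$. Put $X=R_FE$. Up to twists by $\OO(4k)$, which commute with all moves, the foundations of the two helices are
\[\begin{array}{l|l}
\multicolumn{1}{c|}{\sigma}&\multicolumn{1}{c}{\sigma'}\\ \hline
(G(-4),H(-4),E,F)=Ub\quad&\quad(G(-4),H(-4),F,X)=:U\\
(H(-4),E,F,G)=Ur&\quad(H(-4),F,X,G)=S\ell\\
(E,F,G,H)=S&\quad(F,X,G,H)=Sa\\
(F,G,H,E(4))=:W&\quad(X,G,H,F(4))=Wt.
\end{array}\]
Lemmas \ref{split} and \ref{twist} give
\[\D(Ub)\cup\D(Ur)=\D(U),\qquad\D(S)=\D(S\ell)\cup\D(Sa),\qquad\D(W)=\D(Wt).\]
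Thus $\D(\sigma)=\D(\sigma')$. Finally, each term of $\sigma$ lies in the middle pair of one of its foundations, and hence in $\D(\sigma)=\D(\sigma_0)$.
\end{proof}

\section{Classifying the constructive bundles}\label{class-section}

It remains to index $\D(\sigma_0)$ by $\Z[1/3]$. A \emph{triadic interval} is an interval $I=[p/3^q,(p+1)/3^q]$ with $p\in\Z$ and $q\geq0$. It is specified by the interval $[n,n+1]$ containing it, $n\in\Z$, and a string of $q$ digits $0,1,2$ recording successive choices of the left, middle or right third. This string splits uniquely into blocks of the forms $1^k0$ and $1^k2$, followed by a final run $1^k$. Here $1^k$ denotes $k\geq0$ consecutive ones, and $k$ may vary from block to block.

\begin{definition}
The foundation $S(I)$ is obtained by making the substitutions
\[1^k0\mapsto\ell_k,\qquad1^k2\mapsto r_k,\qquad\text{final run }1^k\mapsto(ab)^k\]
in the string of $I$, and applying the resulting product to $(\OO(n-1),\OO(n),\OO(n+1),\OO(n+2))$.
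\end{definition}

Write $S(I)=P(ab)^k$, where $k$ is the length of the final run and $P$ is the foundation produced by the blocks before it. Then the left, middle and right thirds of $I$ carry the foundations
\begin{equation}\label{thirds}
Pa^k\ell,\qquad P(ab)^{k+1},\qquad Pb^kr.
\end{equation}

\begin{lemma}\label{endpoints}
There are unique bundles $V_x$, $x\in\Z[1/3]$, such that $S([x,y])$ has middle pair $(V_x,V_y)$ for every triadic interval $[x,y]$.
\end{lemma}

\begin{proof}
Start with $V_n=\OO(n)$ and subdivide. Let $S(I)=(E,F,G,H)$, $X=R_FE$ and $Y=L_GH$. By Lemma \ref{relations}, the foundations \eqref{thirds} equal $S(I)\ell t^k$, $S(I)ab$ and $S(I)rt^{-k}$. Their middle pairs are therefore $(F,X)$, $(X,Y)$ and $(Y,G)$. So the endpoints of $I$ keep their bundles $F$ and $G$, and the two new points receive $X$ and $Y$.
\end{proof}

We now choose the distinguished helices. For $n\in\Z$ put $\sigma(V_n)=\sigma_0$. A point $x$ of order $q\geq1$ is an endpoint of two triadic intervals of length $3^{-q}$, exactly one of which is a middle third. We let $\sigma(V_x)$ be the helix of $S(I)$, where $I$ is the other one.

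\begin{theorem}\label{classification}
The bundles $V_x$ and helices $\sigma(V_x)$ have the following properties.
\begin{enumerate}
\item Every constructive exceptional bundle on $\PP^3$ is one of the $V_x$, and $\mu(V_x)$ is strictly increasing in $x$. Hence $\epsilon(x)=\ch(V_x)$ is a bijection from $\Z[1/3]$ onto the set of Chern characters of these bundles.
\item Let $[x,y]$ be a triadic interval with trisection points $x'<y'$, and read $E_i(V_x)$ and $E_i(V_y)$ as prescribed in Theorem \ref{main}. Then
\[(V_x,V_{x'},E_2(V_x),E_3(V_x))\quad\text{and}\quad(E_1(V_y),V_{y'},V_y,E_3(V_y))\]
are foundations of $\sigma(V_{x'})$ and $\sigma(V_{y'})$ respectively. Hence $\epsilon$ satisfies \eqref{recursion}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Each $V_x$ is constructive, being a term of a foundation. Every word comes from a string of digits, so the $V_x$ include all of $\D(\sigma_0)$. By Proposition \ref{invariance} they include every constructive exceptional bundle. Lemma \ref{endpoints} and \eqref{slopes} give $\mu(V_{p/3^q})<\mu(V_{(p+1)/3^q})$ for all $p$ and $q$. Any two points of $\Z[1/3]$ have a common denominator $3^q$, so the slope is strictly increasing.

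(2) Let $I=[x,y]$ have length $3^{-q}$, and write $S(I)=P(ab)^k$ as above. We claim that the helices prescribed for $V_x$ and $V_y$ are those of $Pa^k$ and $Pb^k$. If $q=0$, all of these are $\sigma_0$. If $q\geq1$ and $k=0$, then $I$ is a left or right third. Exactly one of its endpoints has order $q$, and the distinguished helix at that endpoint is the helix of $S(I)=P$, as required. If $k\geq1$, then $I$ is a middle third and both endpoints have order $q$. By \eqref{thirds}, their distinguished helices are those of $Pa^{k-1}\ell$ and $Pb^{k-1}r$, which are the helices of $Pa^k$ and $Pb^k$. This proves the claim.

Now $S(I)=(Pa^k)b^k=(Pb^k)a^k$. The move $b$ fixes the second entry of a foundation, and $a$ fixes the third. Therefore
\[Pa^k=(E_1(V_x),V_x,E_2(V_x),E_3(V_x)),\qquad Pb^k=(E_3(V_y)(-4),E_1(V_y),V_y,E_2(V_y)).\]
Applying $\ell$ to the first and $r$ to the second, we obtain from \eqref{thirds} and Lemma \ref{endpoints}
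\begin{align*}
S([x,x'])&=(E_3(V_x)(-4),V_x,V_{x'},E_2(V_x)),\\
S([y',y])&=(E_1(V_y),V_{y'},V_y,E_3(V_y)).
\end{align*}
By definition these are foundations of $\sigma(V_{x'})$ and $\sigma(V_{y'})$. Shifting the first by one place gives the foundations in the statement, and \eqref{perp} then gives \eqref{recursion}.
\end{proof}

\subsection{Explicit computations}\label{explicit-section}
The table lists some points $x\in(0,1)$ together with the interval $I$ that defines $\sigma(V_x)$. The first two bundles are $V_{1/3}=T_{\PP^3}(-1)$ and $V_{2/3}=T^\vee_{\PP^3}(2)$.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
x&\text{digits of }I&\text{word}&S(I)&\epsilon(x)\\ \hline
1/3&0&\ell_0&(\OO(-2),\OO,V_{1/3},\OO(1))&(3,1,-\frac12,\frac16)\\
2/3&2&r_0&(\OO,V_{2/3},\OO(1),\OO(3))&(3,2,0,-\frac23)\\
1/9&00&\ell_0\ell_0&(\OO(-3),\OO,V_{1/9},V_{1/3})&(9,2,-2,\frac43)\\
2/9&02&\ell_0r_0&(\OO,V_{2/9},V_{1/3},\OO(2))&(17,5,-\frac72,\frac56)\\
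4/9&10&\ell_1&(\OO(-2),V_{1/3},V_{4/9},\OO(1))&(11,4,-2,\frac23)\\
10/27&100&\ell_1\ell_0&(\OO(-3),V_{1/3},V_{10/27},V_{4/9})&(107,38,-20,\frac{22}3)
\end{array}\]

\begin{remark}\label{comparison}
Let $x$ have order $q\geq1$. The recursion mutates $\sigma(V_x)$ in three ways to produce bundles of order $q+1$. If $3^qx\equiv1\pmod3$, take the foundation $(E,F,G,H)$ with $F=V_x$. The three new bundles are $R_E(H(-4))$, $L_FG$ and $R_FE$. If $3^qx\equiv2\pmod3$, take instead $G=V_x$. The new bundles are then $L_GH$, $R_GF$ and $L_H(E(4))$. These are the admissible mutations $R0,L0,R1$ and $L1,R2,L2$ of \cite[\S3.2]{Gou}. So our distinguished helices are the vertices of Gould's tree, and $\epsilon$ is the map tabulated in \cite[\S4.1]{Gou}.
\end{remark}

\section{Global generation}\label{gg-section}

\begin{theorem}\label{gg}
If $E$ and $F$ are constructive exceptional bundles on $\PP^3$ with $\mu(E)\leq\mu(F)$, then $F$ is a quotient of a direct sum of copies of $E$. In particular, $F$ is globally generated when $\mu(F)\geq0$.
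\end{theorem}

\begin{proof}
By Theorem \ref{classification} we can write $E=V_{m/3^q}$ and $F=V_{n/3^q}$ with $m\leq n$. For each $p$, the bundles $V_{p/3^q}$ and $V_{(p+1)/3^q}$ are adjacent in a constructive helix by Lemma \ref{endpoints}. By \eqref{sequences}, the second is a quotient of a direct sum of copies of the first. Composing these surjections for $m\leq p<n$ proves the first assertion. The second is the case $E=\OO$.
\end{proof}

\end{document}
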